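\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proof}{\noindent{\sl Proof.~}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[2]{\par\smallskip\noindent$\bullet~$\textsc{Step #1. }\textit{#2. }}

\begin{document}
\title{\bf Curve Shortening Flow\\ and\\ Blooming at Infinity\\ on complete surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove Peachey's conjecture that, on a rotationally symmetric plane of nonpositive curvature, the Curve Shortening Flow (CSF) of proper curves is unique if and only if circles cannot come in from infinity in finite time. An upper bound on the curvature suffices, and cannot be omitted. The uniqueness part needs no symmetry: it holds on every complete surface with curvature bounded above which carries an exhaustion function with Hessian bounded above.
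\end{abstract}

\section{Introduction}

The Curve Shortening Flow (CSF) moves a curve in a Riemannian surface $(S,g)$ by its curvature vector,
\begin{equation}\label{CSF}
(\partial_t\gamma)^\perp=\vec\kappa .
\end{equation}
A closed curve determines its evolution. A noncompact curve may receive information from infinity, and we want to know on which surfaces this happens.

Consider first the plane with a smooth rotationally symmetric metric
\begin{equation}\label{model}
g=dr^2+\psi(r)^2d\varphi^2,\qquad 0\le r<\infty .
\end{equation}
Circles centred at the origin move according to $\dot R=-\psi'(R)/\psi(R)$. The metric \emph{allows blooming at infinity} if this equation has a solution with $R(t)\to\infty$ as $t\to0^+$. The phenomenon was noticed by Ilmanen \cite[Remark 3.6]{I}. Peachey \cite{P} introduced the class of uniformly proper solutions (Definition \ref{def.flow}) and proposed the following.

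\medskip
\noindent\textbf{Conjecture \cite{P}. }\textit{If the metric \eqref{model} has nonpositive curvature, then the CSF is unique if and only if the metric does not allow blooming at infinity.}
\medskip

We prove both implications, assuming only that the Gauss curvature $K$ is bounded above. We obtain uniqueness on every complete surface, of any topology, such that
\begin{equation}\label{H}
\sup_S K<\infty,\quad\mbox{and}\quad \nabla^2\tau\le Cg\ \mbox{ for some smooth proper }\tau:S\to[0,\infty).
\end{equation}
Nothing is assumed about the injectivity radius, the curvature of the solutions, or the shape of their ends.

The method comes from the work of Bonforte and Figalli \cite{BF} on the one-dimensional Total Variation Flow $u_t=z_x$, $|z|\le1$. Their analysis rests on the balance
\begin{equation}\label{BF}
\frac{d}{dt}\int_a^b u\,dx=z(b)-z(a).
\end{equation}
Because the flux is bounded, the mass of an interval changes at a bounded rate whatever the solution does elsewhere. They also pass from one equation to another by taking primitives in space. We apply these two ideas to the strip between two evolving curves. Mass becomes area, the points $a,b$ become cuts along level lines of $\tau$, and the Gauss--Bonnet formula gives a version of \eqref{BF} with flux at most $\pi$. Hence only a bounded amount of area can arrive from infinity. As a function of the position of the cuts the area is a primitive, and it obeys a maximum principle. This shows that no area arrives at all.

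In the Euclidean plane, Chou and Zhu \cite{CZ} proved uniqueness for curves whose ends are graphs over half-lines; for entire graphs see also \cite{BBL,DS}. The primitive of a graphical solution is a known tool, see \cite{BBL} and the accumulated area of Sobnack and Topping \cite{ST}. In curved spaces, the uniqueness theorems of \cite{CY,LM} require bounds on the curvature of the solutions or on its growth. The closest work is \cite{P}. It proves the ``if'' part of the conjecture when the initial curve is a geodesic through the origin, and it gives an example of non-uniqueness for one translation invariant metric. Functions $\tau$ as in \eqref{H} are standard in maximum principles at infinity, see \cite{PRS}.

\medskip
\noindent\textbf{Plan of the paper.}

\noindent$\bullet$ Section \ref{sec2} treats general surfaces. We prove the balance of mass in a moving strip (Proposition \ref{balance}) and deduce a local mass estimate (Theorem \ref{mass}). This gives uniqueness under \eqref{H} (Theorem \ref{unique}), and in particular under an explicit growth condition on $-K$ (Corollary \ref{curv}).

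\noindent$\bullet$ Section \ref{sec3} treats the metrics \eqref{model}. We construct solutions whose direction at infinity is prescribed (Proposition \ref{nonunique}) and we prove the conjecture (Theorem \ref{conj}). Finally we show that the growth condition of Corollary \ref{curv} is sharp, and that the conjecture fails without an upper bound on $K$ (Theorem \ref{counter}).

\section{The CSF on a complete surface}\label{sec2}

\subsection{Notations and basic facts about proper flows}

Surfaces are smooth, connected and without boundary, and $|A|$ is the area of $A$.

\begin{definition}\label{def.flow}
A \emph{flow} is a continuous proper map $\gamma:\R\times[0,T]\to S$ such that every $\gamma(\cdot,t)$ is injective, and which for $t>0$ is a smooth family of immersions solving \eqref{CSF}. We write $\Gamma(t)=\gamma(\R,t)$. The CSF is \emph{unique} on $S$ if any two flows with the same initial curve $\Gamma(0)$, of zero area, have the same $\Gamma(t)$ as long as both are defined.
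\end{definition}

These are the uniformly proper solutions of \cite{P}. The initial curves include all smooth properly embedded ones. The zero area condition is already needed for closed curves \cite{La}. We use three standard facts.

\smallskip
\noindent(F1) The set $\{(x,t):x\in\Gamma(t)\}$ is closed. If $S$ is diffeomorphic to $\R^2$, then $\Gamma(t)\cup\{\infty\}$ is a continuous family of Jordan curves in the sphere, so its two sides vary continuously with $t$.

\noindent(F2) A closed solution of \eqref{CSF} which is initially disjoint from a flow, or from another closed solution, remains disjoint from it (see \cite{P}).

\noindent(F3) On a closed surface, a smooth embedded closed curve evolves smoothly through embedded curves of nonincreasing length, either forever or until it shrinks to a point \cite{Gr}.

\subsection{The setting}\label{setting}

In Subsections \ref{setting}--\ref{sec.mass}, $\Sigma$ is an oriented Riemannian surface diffeomorphic to $\R^2$, not necessarily complete, with $K\le k$ for some $k\ge0$. We are given two flows in $\Sigma$ which are disjoint at every time $t\in[0,T]$. By the Schoenflies theorem, the closed region $P_t$ between them is homeomorphic to $\R\times[0,1]$. We label its ends $+$ and $-$ according to the parameter of the first flow. The symbol $\partial P_t$ stands for the two curves, while $\fr A$ is the boundary of a set $A\subset P_t$ relative to $P_t$.

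We are also given a smooth function $\tau\ge0$ on $\Sigma$ and $L>0$ such that
\begin{equation}\label{tau}
Z:=\{\tau\le L\}\ \mbox{ is compact},\qquad \nabla^2\tau<g\ \mbox{ on }Z.
\end{equation}
The \emph{hull} $\hat Z_t$ is the union of $Z\cap P_t$ and of the relatively compact components of $P_t\setminus Z$. Until Theorem \ref{mass} we make the following generic assumption.

\smallskip
\noindent(G) \textit{The critical points of $\tau$ in $Z$ are nondegenerate, and for $t>0$ each level set of $\tau$ in $Z$ meets $\partial P_t$ in a finite set.}
\smallskip

Set $\rho(x,t)=\tau(x)+2t$. For $c\in[0,L]$, let $E^\pm(c,t)$ be the component of $P_t\cap\{\rho(\cdot,t)>c\}$ which contains the end $\pm$. Define
\[
\EE=E^+(c_+,t)\cup E^-(c_-,t),\qquad Q=P_t\setminus\EE,\qquad M(c_+,c_-,t)=|Q| .
\]
Then $Q\subset\hat Z_t$ is compact, and $M$ is nondecreasing in $c_\pm$. If $E^+$ and $E^-$ meet, the one with the lower level contains the other.

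\smallskip
\noindent\textit{Freezing the strip. }Fix $t_0>0$. Let $X$ be a smooth time dependent vector field equal to $\vec\kappa$ on $\partial P_t$, and let $\Phi_t$ be its local flow, with $\Phi_{t_0}={\rm id}$. Choose a long compact rectangle in $P_{t_0}$, bounded by two arcs across the strip, whose relative interior contains $Z\cap P_{t_0}$. For $t$ near $t_0$, $\Phi_t$ maps it to such a rectangle in $P_t$, and the latter contains $Q$. We may therefore compute $M$ near $t_0$ in the fixed strip $P=P_{t_0}$, using the pulled back area $\mu_t$ and the function $\tilde\rho(x,t)=\rho(\Phi_t(x),t)$.

\begin{lemma}[Semicontinuity]\label{usc}
$M$ is upper semicontinuous on $[0,L]^2\times(0,T]$. If $|\partial P_0|=0$, then $\limsup_{t\to0^+}M(L,L,t)\le|\hat Z_0|$.
\end{lemma}
\proof In the frozen strip, a point of $E^\pm(c,t_0)$ is joined to the corresponding side of the rectangle by a compact path on which $\tilde\rho>c$. This persists for nearby $(c,t)$, and Fatou's lemma gives the first claim.

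By properness, there is a compact parameter interval outside which both flows miss $Z$ at all times. Let $Z'\supset Z$ be a closed topological disc containing the images of this interval at all times. Then $\hat Z_t\subset Z'$. Indeed, from a point of $P_t\setminus Z'$ we move towards infinity outside $Z'$, and if we meet $\partial P_t$ we continue along the tail that we have met.

An interior point $x$ of $P_0$ not in $\hat Z_0$ is joined to $\Sigma\setminus Z'$ by a compact path in $P_0\setminus(\partial P_0\cup Z)$. By (F1) this path lies in $P_t$ for small $t$, so $x\notin\hat Z_t$. A point outside $P_0$ is outside $P_t$ for small $t$. We conclude again by Fatou's lemma.\qed

\subsection{The analysis of the cuts}

Fix $t_0>0$ and $c_\pm$, and write $P=P_{t_0}$, $\rho=\rho(\cdot,t_0)$. Remove from $\fr\EE$ the critical points of $\tau$ and the points of $\partial P$. By (G) we have removed a finite set, and what is left is a finite union of disjoint smooth open arcs and loops. We call them \emph{cuts}. Each cut lies in a level set of $\rho$, with $\EE$ on the side where $\rho$ is larger and $Q$ on the other side. (If $E^-$ lay on the lower side of a cut of $E^+$, it would contain that cut.)

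A cut is \emph{singular} if it ends at a critical point of $\tau$. Any other cut is a loop, or an arc with both ends on $\partial P$.

Let $J$ be the rotation by $\pi/2$ and $Y=J\nabla\tau$. A nonsingular cut $\sigma$ is a trajectory of $Y$ with $Q$ on its left, and it is travelled in time
\[
\ell(\sigma)=\int_\sigma\frac{ds}{|\nabla\tau|}.
\]
Let $\kappa$ be its curvature with respect to the left normal. If $\sigma$ is an arc, let $\alpha,\alpha'\in[0,\pi]$ be the angles it makes with $\partial P$ on its left. Precisely, measuring angles from $Y$, the tangent half-plane of $P$ consists of the directions
\begin{equation}\label{angles}
[\alpha-\pi,\alpha]\ \mbox{ at the initial point},\qquad[\pi-\alpha',2\pi-\alpha']\ \mbox{ at the final point}.
\end{equation}
For a loop we put $\alpha=\alpha'=0$. The \emph{flux} through $\sigma$ is
\[
z(\sigma)=\pi-\alpha-\alpha'+\int_\sigma\kappa\,ds-\ell(\sigma).
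\]
For a vertical cut between two Euclidean graphs $u_2<u_1$, the term $\pi-\alpha-\alpha'$ is the usual flux $\arctan u_1'-\arctan u_2'$.

\begin{lemma}[The flux is bounded above]\label{rot}
Let $\xi$ be a nonzero vector transported along a nonsingular cut $\sigma$ by the differential of the flow of $Y$. Its total signed rotation with respect to parallel transport is at most $\ell(\sigma)$. In particular
\begin{equation}\label{zpi}
z(\sigma)\le\pi-\alpha-\alpha'\le\pi .
\end{equation}
\end{lemma}
\proof We have $\nabla_Y\xi=\nabla_\xi Y=J\nabla_\xi\nabla\tau$. So the angular velocity of $\xi$ is
\[
\frac{\langle\nabla_Y\xi,J\xi\rangle}{|\xi|^2}=\frac{\nabla^2\tau(\xi,\xi)}{|\xi|^2}\le1 .
\]
The choice $\xi=Y$ gives $\int_\sigma\kappa\,ds\le\ell(\sigma)$.\qed

The next result replaces \eqref{BF}. We write
\[
D^-_tM=\limsup_{\delta\to0^+}\frac{M(c_+,c_-,t_0)-M(c_+,c_-,t_0-\delta)}{\delta}.
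\]

\begin{proposition}[Balance of mass]\label{balance}
If some cut is singular, then $D_t^-M=-\infty$. Otherwise
\begin{equation}\label{bal}
D_t^-M\le kM+2\pi(\chi-1)+\sum_\sigma\big(z(\sigma)-\pi\big),
\end{equation}
where $\chi\le2$. Moreover $\chi\le1$ if $E^+$ meets $E^-$ or if some cut is a loop. In all cases $D_t^-M\le kM+2\pi$.
\end{proposition}
\proof We work in the frozen strip, with $t=t_0-\delta$. Then
\[
\tilde\rho(\cdot,t)=\rho-\delta w+O(\delta^2),\qquad w:=2+\langle X,\nabla\tau\rangle .
\]
Let $E$ be a component of $\EE$, let $c$ be its level, and let $E(t)$ be the corresponding set $E^\pm(c,t)$. If $E^+$ and $E^-$ meet at time $t_0$, they also meet at nearby times. So in every case $\EE(t)$ is the union of the one or two sets $E(t)$.

\step{1}{Boundary points where $w\le0$}
Let $v\in\fr E$ with $w(v)\le0$. Then $\nabla\tau(v)\ne0$. We claim that
\begin{equation}\label{local}
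P\cap\{\rho\ge c\}\subset\overline E\qquad\mbox{near }v.
\end{equation}
If $v\notin\partial P$, or if the level line is transversal to $\partial P$ at $v$, then near $v$ the set $P\cap\{\rho>c\}$ is connected and dense in $P\cap\{\rho\ge c\}$, and \eqref{local} follows. In the remaining case $v$ is a critical point of $\tau|_{\partial P}$. If $e$ is the unit tangent, the second derivative of $\tau|_{\partial P}$ at $v$ is
\[
\nabla^2\tau(e,e)+\langle\vec\kappa,\nabla\tau\rangle\le1+w(v)-2<0 .
\]
Thus near $v$ the half-disc $\{\rho>c\}$ does not meet $\partial P$. It meets $E$, so it lies in $E$, and \eqref{local} holds.

If $\EE$ has a second component $E'$, with level $c'$, then $v\notin\overline{E'}$. This is clear if $c'>c$, and follows from \eqref{local} if $c'=c$. If $c'<c$, then $v\in\overline{E'}$ would give $v\in E'$, and $E'$ would meet $E$.

\step{2}{At earlier times $E$ does not extend far}
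Choose a relatively open neighbourhood $N$ of the compact set $\fr E\cap\{w\le0\}$. By Step 1 we can arrange that $\overline N$ is compact, contains no critical point of $\tau$, misses $E'$, and satisfies $\overline N\cap\{\rho\ge c\}\subset\overline E$.

On the compact set $\fr(E\cup N)$ we have $\rho\le c$. Equality holds only at points of $\fr E\setminus N$, where $w>0$. Hence $\tilde\rho(\cdot,t)\le c$ on $\fr(E\cup N)$ for small $\delta>0$. Since $E(t)$ is connected and contains the same end as $E$, we get $E(t)\subset E\cup N$. Therefore
\[
E(t)\setminus E\subset N\cap\{\rho\le c<\tilde\rho(\cdot,t)\},\qquad
E\setminus\EE(t)\supset E\cap\{\tilde\rho(\cdot,t)\le c\}.
\]

\step{3}{First variation}
Divide the areas of the two sets on the right by $\delta$. By the coarea formula, the first quotient has upper limit at most $\int w^-/|\nabla\tau|$, and the second has lower limit at least $\int w^+/|\nabla\tau|$. Both integrals are over the cuts of $E$, and the first is finite. Since
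\[
M(t_0)-M(t)=\big[\mu_{t_0}(Q)-\mu_t(Q)\big]+\mu_t\big(\EE(t)\setminus\EE\big)-\mu_t\big(\EE\setminus\EE(t)\big),
\]
we obtain
\[
D_t^-M\le\int_Q\operatorname{div}X-\sum_\sigma\int_\sigma\frac{w}{|\nabla\tau|}\,ds .
\]
At a critical point of $\tau$ we have $w=2$, and $|\nabla\tau|$ is at most a multiple of the distance to that point. So the integral over a singular cut is $+\infty$. If no cut is singular, the divergence theorem gives
\begin{equation}\label{first}
D_t^-M\le B-2\sum_\sigma\ell(\sigma),\qquad B:=\int_{Q\cap\partial P}\langle\vec\kappa,\nu\rangle\,ds,
\end{equation}
where $\nu$ is the outer normal of $P$.

\step{4}{The Gauss--Bonnet formula}
The cuts divide the open strip $P\setminus\partial P$ into finitely many regions. Let $\EE^\circ$ be the union of those which meet $\EE$, and $Q^\circ$ the union of the others. Let $\chi$ be the Euler characteristic of $\EE^\circ$. Each component of $\EE$ gives one planar region, so $\chi\le2$, and $\chi\le1$ if $E^+$ meets $E^-$. If a cut is a loop, the adjacent component of $\EE^\circ$ is unbounded and therefore surrounds it. That component is not simply connected, and again $\chi\le1$.

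If $n$ of the cuts are arcs, then $1=\chi+\chi(Q^\circ)-n$. The Gauss--Bonnet formula for $Q^\circ$ reads
\[
-B+\sum_\sigma\Big(\int_\sigma\kappa\,ds-\alpha-\alpha'\Big)+2\pi n+\int_QK=2\pi\chi(Q^\circ).
\]
It remains valid when a cut is tangent to $\partial P$ at an end. To see this, replace a short terminal piece of the cut by an arc which crosses the cusp between the cut and $\partial P$ and meets $\partial P$ transversally. The topology of the regions is unchanged, and $B$, $\int_QK$ and $\int_\sigma\kappa\,ds-\alpha-\alpha'$ converge as the piece shrinks. Thus
\[
B=\int_QK+2\pi(\chi-1)+\sum_\sigma\big(z(\sigma)-\pi+\ell(\sigma)\big).
\]
Together with \eqref{first} this proves \eqref{bal}. The last assertion follows from \eqref{zpi}.\qed

We now show that no area enters where $M$ is touched from above by a linear function of the levels.

\begin{lemma}[Behaviour at maximum points]\label{maxpt}
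Let $\e>0$, and let $(c_+,c_-)\in[0,L)^2$ be a maximum point of $M(c_+,c_-,t_0)-\e(c_++c_-)$ on $[0,L]^2$. Then $D_t^-M\le kM$ at this point.
\end{lemma}
\proof By Proposition \ref{balance} and \eqref{zpi}, we may assume that $E^+\cap E^-=\emptyset$ and that all cuts are nonsingular arcs. By \eqref{bal} it is then enough to find a cut of $E^+$ and a cut of $E^-$ with $z\le0$. We consider $E=E^+$ and $c=c_+$, and omit the other variables.

A finite set does not disconnect $P$, so $E$ has at least one cut. In particular $c>0$. Let $\ell>0$ be the sum of $\ell(\sigma)$ over the cuts of $E$. For small $\eta>0$, maximality and the coarea formula give
\[
\e\eta\ge M(c+\eta)-M(c)\ge|E\cap\{\rho\le c+\eta\}|\ge(\ell-o(1))\,\eta .
\]
Hence $\ell\le\e$.

Suppose that $z(\sigma)>0$ for every cut $\sigma$ of $E$. Fix such a cut and put $\vartheta_0=\alpha+z(\sigma)/2$. By \eqref{zpi}, $\alpha<\vartheta_0<\pi$. From the initial point of $\sigma$ draw a short arc $b\mapsto\Psi(0,b)$ at angle $\vartheta_0$ from $Y$, parametrized so that $\rho=c-b$. Let $\Psi(a,b)$ be its image under the flow of $Y$ at time $a\in[0,\ell(\sigma)]$. Then $\rho\circ\Psi=c-b$, and the Jacobian of $\Psi$ is
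\[
\langle JY,\partial_b\Psi\rangle=-\langle\nabla\tau,\partial_b\Psi\rangle=1 .
\]
So the angle from $Y$ to $\partial_b\Psi$ stays in $(0,\pi)$ along $\sigma$. By Lemma \ref{rot}, its final value $\vartheta_1$ satisfies
\[
\vartheta_1\le\vartheta_0+\ell(\sigma)-\int_\sigma\kappa\,ds=\pi-\alpha'-\frac{z(\sigma)}2<\pi-\alpha' .
\]
Comparing with \eqref{angles}, we see that both lateral sides $\Psi(0,b)$ and $\Psi(\ell(\sigma),b)$ lie outside $P$ for $0<b\le\eta$, if $\eta$ is small. Consequently
\[
R_\sigma:=P\cap\Psi\big([0,\ell(\sigma)]\times[0,\eta)\big)\qquad\mbox{has area}\qquad|R_\sigma|<\ell(\sigma)\,\eta .
\]

The set $A=\overline E\cup\bigcup_\sigma R_\sigma$ is closed in $P\cap\{\rho>c-\eta\}$. Its relative interior contains $E$ and the cuts. It also contains all points of $R_\sigma$ with $b>0$, because these are not on the lateral sides. So the boundary of $A$ in $P\cap\{\rho>c-\eta\}$ is finite. A finite set cannot disconnect $E^+(c-\eta)$, hence $E^+(c-\eta)\subset A$. It follows that
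\[
M(c)-M(c-\eta)\le\sum_\sigma|R_\sigma|<\ell\eta\le\e\eta,
\]
which contradicts maximality.\qed

\subsection{Local mass estimates}\label{sec.mass}

\begin{theorem}[Local mass estimate]\label{mass}
Assume \eqref{tau} and $|\partial P_0|=0$, but not necessarily {\rm(G)}. If $c\ge0$ and $c+2T<L$, then for all $t\in(0,T]$
\begin{equation}\label{est}
\big|P_t\cap\{\tau\le c\}\big|\le e^{kT}\Big(|\hat Z_0|+4\pi T\,\frac{c+2T}{L}\Big).
\end{equation}
\end{theorem}
\proof
\step{1}{Reduction to {\rm(G)}}
Identify $\Sigma$ with $\R^2$. Add to $\tau$ a polynomial $p$ of degree at most three, multiplied by a fixed nonnegative cut-off function equal to $1$ near $Z$. We take $p$ small and positive on the support of the cut-off. Then \eqref{tau} still holds, and $Z$ and $\hat Z_0$ can only decrease.

At a point of either flow lying in $Z$, with $t>0$, the first three derivatives of $\tau+p$ along the curve depend on $p$ through a surjective affine map onto $\R^3$. A flow has two parameters. So by parametric transversality, for almost every $p$ these three derivatives never vanish together, and the level sets meet $\partial P_t$ in finite sets. By Sard's theorem, for almost every $p$ the critical points in $Z$ are nondegenerate. Since \eqref{est} passes to the limit $p\to0$, we may assume (G).

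\step{2}{A bounded amount of area enters}
Fix a small $t_1>0$, and put $m=M(L,L,t_1)$ and $W=e^{-kt}M$. Proposition \ref{balance} gives $D_t^-W\le2\pi$. For $\eta>0$, the upper semicontinuous function $W(L,L,t)-(2\pi+\eta)t$ can therefore attain its maximum on $[t_1,T]$ only at $t_1$. Letting $\eta\to0$ and using monotonicity in $c_\pm$, we get
\begin{equation}\label{crude}
W\le m+2\pi T\qquad\mbox{on }[0,L]^2\times[t_1,T].
\end{equation}

\step{3}{The maximum principle}
Let $\e=2\pi T/L$ and $\eta>0$. The function
\[
W(c_+,c_-,t)-\e(c_++c_-)-\eta t
\]
attains its maximum on $[0,L]^2\times[t_1,T]$. Suppose that the maximum exceeds $m$. At a maximum point we then have $t>t_1$, and $c_\pm<L$ by \eqref{crude}. Maximality in time gives $D_t^-W\ge\eta$. Lemma \ref{maxpt}, with $\e e^{kt}$ in place of $\e$, gives $D_t^-W\le0$. This is a contradiction.

Letting $\eta\to0$ we find $W\le m+\e(c_++c_-)$. Choose $c_\pm=c+2T$, so that $Q\supset P_t\cap\{\tau\le c\}$. Then let $t_1\to0$ and use Lemma \ref{usc}.\qed

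\subsection{Uniqueness}

Two flows with the same initial curve need not bound a strip, so we compare both with one closed curve. In a thin region such a curve may retract from infinity at once, as in \cite{BR}. We prevent this by changing the surface at a place which the flows do not visit.

\begin{theorem}[Uniqueness]\label{unique}
The CSF is unique on every complete surface which satisfies \eqref{H}.
\end{theorem}
\proof Let $\gamma_1,\gamma_2$ be flows with the same initial curve $\Gamma(0)$, and $|\Gamma(0)|=0$. If they agree on $[0,t)$, they agree at time $t$ by (F1), and we can restart from there. So it suffices to prove that they agree for a short time.

\step{1}{Adding a flat half-plane}
For small $T$, both flows miss a fixed small disc of $S$ up to time $T$. Remove its centre, and change the metric inside the disc so that the puncture becomes a flat half-infinite cylinder. The new surface $S'$ is complete and satisfies \eqref{H}, with $\tau$ equal to the height on the cylinder. After multiplying $\tau$ by a constant we have $K\le k$ and $\nabla^2\tau\le g/2$ on $S'$.

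The universal cover $\tilde S$ of $S'$ is diffeomorphic to $\R^2$. A circle around the cylinder has two noncompact sides, so it is nontrivial in the free group $\pi_1(S')$. The cylinder therefore lifts to flat half-planes; let $H$ be one of them.

Lift $\gamma_1,\gamma_2$ to flows in $\tilde S$ with the same initial curve, keeping the notation. Let $\Omega_i(t)$ be the open side of $\Gamma_i(t)$ which contains $H$. Write $\Omega=\Omega_1(0)=\Omega_2(0)$ and $\Omega'=\tilde S\setminus\overline\Omega$.

\step{2}{An exhaustion of the cover}
Take a partition of unity $\{\phi_j\}$ on $S'$, subordinate to a locally finite family of embedded geodesic discs of radius at most $1$. Its lifts $\phi_{j,\beta}$ are supported in discs with centres $x_{j,\beta}\in\tilde S$. Fix $o\in\tilde S$ and put
\[
d=\sum_{j,\beta}\dist(o,x_{j,\beta})\,\phi_{j,\beta}.
\]
Then $|d-\dist(o,\cdot)|\le1$. Since $\sum\nabla^2\phi_{j,\beta}=0$, we also have $|\nabla^2d|\le\sum_j|\nabla^2\phi_j|$, where the right side is evaluated at the projected point. So $\nabla^2d$ is bounded over each compact subset of $S'$.

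Given $L$, let $\tau_L$ be the lift of $\tau$ plus $\eta d$, with $\eta\in(0,1]$ small. Then $Z=\{\tau_L\le L\}$ is compact and $\nabla^2\tau_L<g$ on $Z$. Fix a compact set $C\subset\tilde S$. On $C$ we have $\tau_L\le c$ with $c$ independent of $L$, and we take $L>c+2T$.

\step{3}{The closed barrier}
Let $\mathbb H$ be the upper half-plane. Identifying $\tilde S$ with $\R^2$, the theorems of Riemann and Carath\'eodory give a homeomorphism $\Theta:\overline{\mathbb H}\to\overline\Omega$ which is a diffeomorphism in the interior. Choose a closed half-disc $U\subset\overline{\mathbb H}$, centred at $0$, with $Z\cap\overline\Omega\subset\Theta(U)$.

Choose a closed ray $\zeta\subset H$, orthogonal to $\partial H$ and disjoint from $Z\cup\Theta(U)$. We take its initial point $q$ so far from $\partial H$ that $H$ contains the flat disc of centre $q$ and radius $\sqrt{2T+1}$.

The open discs $B_n$ of centre $(0,n+1/n)$ and radius $n$ increase to $\mathbb H$. Since $|\Gamma(0)|=0$, for large $n$ the smooth domain $D=\Theta(B_n)$ contains the closure of that flat disc, and
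\begin{equation}\label{small}
|\Theta(U)\setminus D|\le1/L .
\end{equation}
Let $\partial D(t)$ be the evolution of $\partial D$. By (F2), as long as it exists and $t\le T$, the domain $D(t)$ contains the unit disc about $q$, and its closure lies in $\Omega_1(t)\cap\Omega_2(t)$. In particular $\partial D(t)$ separates $q$ from $\gamma_1(0,t)$. Its length is bounded, so it stays in a fixed compact set, which we may regard as part of a closed surface. It cannot shrink to a point. By (F3), it exists on $[0,T]$.

\step{4}{The strip}
Let $\Sigma$ be the universal cover of $\tilde S\setminus\{q\}$. Identify $\tilde S\setminus\zeta$ with one of its sheets, the \emph{base sheet}. This places $Z$ and $\Gamma_i(t)$ in $\Sigma$. The curve $\partial D(t)$ winds once around $q$, so its full preimage is a flow in $\Sigma$.

Fix $i\in\{1,2\}$, and let $P_t$ be the strip between this flow and $\Gamma_i(t)$. It is the preimage of $\tilde S\setminus D(t)$ with the base copy of $\tilde S\setminus\overline{\Omega_i(t)}$ removed. Extend $\tau_L$ from a neighbourhood of $Z$ in the base sheet to a smooth function on $\Sigma$ which exceeds $L$ outside $Z$. We are now in the setting of Theorem \ref{mass}.

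We claim that $\hat Z_0$ lies in the base copy of $\Theta(U)\setminus D$. This is clear for $Z\cap P_0$. Let $A$ be a relatively compact component of $P_0\setminus Z$. Every point of $\overline{\mathbb H}\setminus(U\cup B_n)$ is joined to infinity within this set by a horizontal ray. All lifts of the image of such a ray under $\Theta$ lie in $P_0\setminus Z$, so they cannot meet $A$. Hence $A$ projects into $\Omega'\cup(\Theta(U)\setminus D)$, whose closure misses $\zeta$. So $\overline A$ lies in one sheet. This is the base sheet because $\overline A$ meets $Z$. There $P_0$ misses $\Omega'$, and the claim follows.

\step{5}{Conclusion}
By \eqref{est} and \eqref{small}, for $i=1,2$ and $0<t\le T$,
\[
\big|C\cap\Omega_i(t)\setminus D(t)\big|\le\frac{e^{kT}}{L}\big(1+4\pi T(c+2T)\big).
\]
Since $D(t)\subset\Omega_1(t)\cap\Omega_2(t)$, the symmetric difference of $\Omega_1(t)$ and $\Omega_2(t)$ has area $O(1/L)$ in $C$. As $L$ and $C$ are arbitrary, these two smooth domains coincide. So do their boundaries, and the projections of the boundaries to $S$.\qed

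\begin{corollary}[Curvature conditions]\label{curv}
Let $S$ be complete, and let $r$ be the distance from a fixed point. Assume that
\[
-G(r)^2\le K\le k,\qquad\int^\infty\frac{dr}{G(r)}=\infty,
\]
where $G\ge1$ is smooth and nondecreasing. Then the CSF is unique on $S$. In particular, it is unique on every complete surface of bounded curvature.
\end{corollary}
\proof By the Hessian comparison theorem,
\[
\nabla^2r\le G(r)\coth\big(rG(r)\big)\,(g-dr^2)\le G(r)\coth r\,(g-dr^2)
\]
in the sense of barriers. So the proper function $\tau_0=\int_0^r\frac{\tanh s}{G(s)}\,ds$ satisfies $\nabla^2\tau_0\le g$ in the same sense. By the approximation theorem of Greene and Wu \cite{GW}, such a function is a uniform limit of smooth functions with Hessian at most $2g$. This gives \eqref{H}.\qed

\section{Solutions to the CSF on symmetric planes}\label{sec3}

We now consider the metrics \eqref{model}. The function $\psi$ is smooth, odd, and positive for $r>0$, and $\psi'(0)=1$. Put $h=\psi'/\psi$, so that $K=-\psi''/\psi=-h'-h^2$. Blooming means exactly that
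\begin{equation}\label{bloom}
h>0\ \mbox{ on }[R,\infty)\quad\mbox{and}\quad\int_R^\infty\frac{dr}{h}<\infty\qquad\mbox{for some }R>0 .
\end{equation}

\subsection{Solutions with prescribed direction at infinity}

Let $u(r,t)$ be smooth and even in $r\in\R$. In Cartesian coordinates set
\[
\gamma(r,t)=\big(r\cos u(r,t),\,r\sin u(r,t)\big).
\]
This is a proper map, and each $\gamma(\cdot,t)$ is an embedding. Define $\theta\in(-\pi/2,\pi/2)$ by $\tan\theta=\psi u_r$. For $r>0$ the normal velocity is $\psi u_t\cos\theta$ and the curvature is $(\psi\sin\theta)_r/\psi$. So $\gamma$ is a flow if and only if
\begin{equation}\label{graph}
\psi u_t=\theta_r+h\tan\theta .
\end{equation}
The solution $u=0$ is a static geodesic.

A solution which rotates rigidly with speed $\omega>0$ corresponds to a function $\theta_*(r)$ with
\begin{equation}\label{spiral}
\theta_*'+h\tan\theta_*=\omega\psi,\qquad\theta_*(0)=0,\qquad0<\theta_*<\frac\pi2\ \mbox{ on }(0,\infty).
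\end{equation}
The equation can be written $(\psi\sin\theta_*)'=\omega\psi^2\cos\theta_*$, so $\theta_*=O(r^2)$ near $0$. We call $\theta_*$ a \emph{bounded spiral} if $f:=\tan\theta_*/\psi$ is integrable on $(0,\infty)$.

\begin{lemma}[Blooming gives a bounded spiral]\label{exspiral}
If $K\le k$ and \eqref{bloom} holds, then there is a bounded spiral.
\end{lemma}
\proof For small $\omega$, the map $y\mapsto\frac{\omega}{\psi}\int_0^r\psi^2\sqrt{1-y^2}$ is a contraction of $C([0,R];[0,1/2])$. Its fixed point $y=\sin\theta_*$ solves \eqref{spiral} on $[0,R]$. On compact subsets of $[R,\infty)$, the equation gives $\theta_*'>0$ when $\theta_*$ is near $0$, and $\theta_*'<0$ when $\theta_*$ is near $\pi/2$. So the solution is global. On $[R,\infty)$ we have
\[
f=\frac{\omega}{h}-\frac{\theta_*'}{\psi'} .
\]
The first term is integrable. Since $(\log\psi')'=-K/h\ge-k/h$, the function $\psi'\exp(k\int_R^r1/h)$ is positive and nondecreasing. By \eqref{bloom}, $1/\psi'$ then has bounded variation on $[R,\infty)$. As $\theta_*$ is bounded, integration by parts shows that $\int_R^r\theta_*'/\psi'$ is bounded. Hence the positive function $f$ is integrable.\qed

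As in \cite{P}, we obtain new solutions as limits of Dirichlet problems. The spiral supplies the gradient bound and keeps the boundary values from being lost in the limit.

\begin{proposition}[Non-uniqueness]\label{nonunique}
Assume that \eqref{model} has a bounded spiral with speed $\omega$; no condition on $K$ is needed. Let $b\in C^\infty(\R)$ satisfy $b=0$ on $(-\infty,0]$ and $0\le b'\le\omega$. Then \eqref{graph} has a smooth even solution with
\[
u(\cdot,0)=0,\qquad\lim_{r\to\infty}u(r,t)=b(t)\quad\mbox{for all }t\ge0 .
\]
In particular, infinitely many different flows start from the same geodesic.
\end{proposition}
\proof To remove the singularity at $r=0$, regard $u$ as a radial function of $x\in\R^3$. Then \eqref{graph} becomes
\[
u_t=\Delta u-\frac{\psi^2D^2u(Du,Du)}{1+\psi^2|Du|^2}
+\left(\frac{2(rh-1)}{r^2}-\frac{\psi\psi'}{r}\,\frac{|Du|^2}{1+\psi^2|Du|^2}\right)x\cdot Du .
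\]
The functions $\psi^2$, $(rh-1)/r^2$ and $\psi\psi'/r$ are smooth and even. So this is a quasilinear parabolic equation with smooth coefficients which do not depend on $u$ or $t$. We use two classical facts about such equations \cite[Chapters VIII and XII]{Li}. The Dirichlet problem with smooth compatible data has a unique smooth solution, which persists while its $C^1$ norm is bounded. Also, local $C^1$ bounds imply interior bounds on all derivatives.

Let $u_n$ be the solution on $\{|x|\le n\}$ with zero initial value and boundary value $b(t)$. By uniqueness it is radial. The maximum principle for $\partial_tu_n$ gives $0\le\partial_tu_n\le\omega$. So at each time its angle $\theta_n$ satisfies
\[
0\le\partial_r\theta_n+h\tan\theta_n\le\omega\psi,\qquad\theta_n|_{r=0}=0 .
\]
We claim that $0\le\theta_n\le\theta_*$. Near $r=0$ we have $h>0$, so $-\theta_n$ and $\theta_n-\theta_*$ decrease wherever they are positive. They vanish at $0$, hence they are nonpositive near $0$. The comparison principle for ordinary differential equations extends this to $r\le n$.

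Therefore $0\le\partial_ru_n\le f$. Thus $u_n$ exists for all times, and
\[
b(t)-\int_r^\infty f\le u_n(r,t)\le b(t).
\]
Extend $u_n$ by zero to negative times. A subsequence converges locally smoothly to a solution on $\R^3\times\R$ which satisfies the same bounds. If $0<b(t)<\pi$, the corresponding curve at time $t$ is not the initial geodesic, and different values of $b(t)$ give different curves.\qed

\subsection{Blooming vs non-uniqueness}

\begin{theorem}[Peachey's conjecture]\label{conj}
Let the metric \eqref{model} have curvature bounded above. Then the CSF is unique if and only if the metric does not allow blooming at infinity.
\end{theorem}
\proof If the metric allows blooming, uniqueness fails by Lemma \ref{exspiral} and Proposition \ref{nonunique}.

Conversely, assume that it does not, and let $K\le k$ with $k\ge0$. Choose a smooth radial function $\tau\ge0$ with $\tau'=\operatorname{arccot}h\in(0,\pi)$ for $r\ge1$. There the eigenvalues of $\nabla^2\tau$ are
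\[
\tau''=\frac{K+h^2}{1+h^2}\le k+1,\qquad h\tau'=h\operatorname{arccot}h\le1 .
\]
Suppose that $\tau$ is bounded. Then $\tau'$ is positive and integrable, with derivative bounded above, so $\tau'\to0$. Hence $h\to+\infty$, and $1/h\sim\tau'$ is integrable. This is \eqref{bloom}, which we have excluded. So $\tau$ is proper, \eqref{H} holds, and Theorem \ref{unique} applies.\qed

\noindent\textbf{Remark. }The integral condition in Corollary \ref{curv} is sharp. Let $G\ge1$ be smooth, nondecreasing and constant near $0$, with $\int^\infty dr/G<\infty$. Consider the metric \eqref{model} with $K=-G(r)^2$. Then $h>0$ and $h'=G^2-h^2$. Comparison on $[r-1,r]$ gives $h(r)\ge G(r-1)\tanh1$. So \eqref{bloom} holds and the CSF is not unique. For instance, among complete surfaces with $K$ bounded above, the bound $K\ge-Cr^2(\log r)^{p}$ at infinity forces uniqueness exactly when $p\le2$.

\medskip
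We finish by showing that Theorem \ref{conj} needs its curvature hypothesis.

\begin{theorem}[Non-uniqueness without blooming]\label{counter}
There is a smooth complete metric of the form \eqref{model} which does not allow blooming at infinity, and for which the CSF is not unique.
\end{theorem}
\proof Start from a metric with a bounded spiral, such as one from the preceding remark. Put $y=1/(\psi\sin\theta_*)$. Then the equation in \eqref{spiral} is equivalent to
\begin{equation}\label{inverse}
y'=-\omega\,\frac{\cos\theta_*}{\sin^2\theta_*},\qquad\psi=\frac1{y\sin\theta_*}.
\end{equation}
The map $\theta\mapsto-\omega\cos\theta/\sin^2\theta$ is an increasing diffeomorphism from $(0,\pi/2)$ onto $(-\infty,0)$. So any smooth $\tilde y>0$ with $\tilde y'<0$ and $\tilde y=y$ on $(0,1]$ defines, through \eqref{inverse}, a smooth complete metric $\tilde\psi$ and a solution $\tilde\theta_*$ of \eqref{spiral} for that metric. Both are smooth functions of $(\tilde y,\tilde y')$.

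Take for $\tilde y-y$ a sum of functions with compact supports in the intervals $(j,j+1)$, $j\ge1$. Choose each so small in $C^1$ that $\tilde y>0$, $\tilde y'<0$ and $\tan\tilde\theta_*/\tilde\psi\le2f$. Choose it also with second derivative so large at some point $r_j$ that $\tilde\theta_*'(r_j)>\omega\tilde\psi(r_j)$.

Then $\tilde\theta_*$ is a bounded spiral, and Proposition \ref{nonunique} gives non-uniqueness. On the other hand, \eqref{spiral} shows that $\tilde\psi'(r_j)<0$ for every $j$, so \eqref{bloom} fails.\qed

\end{document}
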